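\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Singularities of minimizing biharmonic maps]{Degree and shape of the singularities of minimizing biharmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the singular points of maps that minimize $\int|\Delta u|^2$ in dimension five, the first dimension in which singularities occur. For the target $S^4\subset\R^5$ we prove that every singular point has degree at most one in absolute value. This is the fourth order counterpart of the degree bound of Brezis, Coron and Lieb.

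For the Veronese projective space $\RP^4$, and for a range of other isometric embeddings of the round $S^4$, we prove that the tangent map at a singular point of nonzero degree is $x/|x|$ up to an orthogonal transformation. For $\RP^4$ we also determine the largest possible density, and deduce a Liouville theorem and a universal distance between a topological singularity and all other singular points. In higher dimensions the results apply to the top stratum of the singular set.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Background and motivation}
Let $N\subset\R^L$ be a closed submanifold and $\Omega\subset\R^n$ a domain. A map $U\in W^{2,2}_{\loc}(\Omega,N)$ is a \emph{minimizing biharmonic map}, or a \emph{minimizer}, if
\[
\int_K|\Delta U|^2\le\int_K|\Delta V|^2
\]
whenever $V\in W^{2,2}_{\loc}(\Omega,N)$ agrees with $U$ outside a compact set $K\subset\Omega$.

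The regularity theory of biharmonic maps was founded by Chang, Wang and Yang \cite{CWY} and extended to general targets by Wang \cite{Wa}. Lamm and Rivi\`ere \cite{LR} and Struwe \cite{St} recast it as a theory of fourth order systems with antisymmetric potentials. Guo, Wang and Xiang \cite{GWX} then obtained the optimal $L^p$ estimates for these systems in dimensions $n\ge5$, under natural growth conditions. In these dimensions the estimates require a scale invariant norm of $\nabla U$ and $\nabla^2U$ to be small. They give no information at the points where smallness fails.

Such points do occur. Hong and Wang \cite{HW} showed that the \emph{hedgehog} $x/|x|:B^5\to S^4$ is a minimizer. For minimizers, the singular set has dimension at most $n-5$ and is discrete when $n=5$. This is due to \cite{HW} for spheres of dimension at least four and to Scheven \cite{Sc} in general. Chen and Yin \cite{CY} proved that a tangent map with an isolated singularity is unique if the target is analytic. None of these results says which tangent maps occur.

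For the Dirichlet energy, that question was answered by Brezis, Coron and Lieb \cite{BCL}. A singularity of a minimizing map $B^3\to S^2$ has degree $\pm1$, and its tangent map is $Rx/|x|$ with $R\in O(3)$. This theorem underlies the work of Almgren and Lieb \cite{AL} and of Hardt and Lin \cite{HL} on the number and stability of singularities. Counterparts are known for harmonic maps $\R^4\to S^3$ \cite{Na} and for half-harmonic maps $\R^2\to S^1$ \cite{MP}; see \cite{GGZ} for complex projective targets. The paper \cite{HW} takes \cite{BCL} as its model for the Hessian energy, and the comparison leads to the following question.

\begin{problem}\label{prob}
Which degrees, and which tangent maps, occur at the singular points of minimizing biharmonic maps from $B^5$ to $S^4$?
\end{problem}

The argument of \cite{BCL} starts from the fact that harmonic maps $S^2\to S^2$ are rational functions of $z$ or $\bar z$, whose energy is determined by the degree. In Problem \ref{prob} their role is played by the critical points of the Paneitz energy of maps $S^4\to S^4$. These have not been classified, their energies are not known, and there is no maximum principle. To our knowledge, no explicit bound for the degree was previously available.

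\subsection{Main results}
The Hessian energy depends on how the target is embedded. We treat the family
\begin{equation}\label{eq:iota}
\iota_\kappa(y)=\Big(\sqrt{1-\kappa}\;y,\ \sqrt{\kappa/2}\;y\otimes y\Big),\qquad
N_\kappa=\iota_\kappa(S^4),\qquad 0\le\kappa\le1 .
\end{equation}
Each $\iota_\kappa$ is an isometric immersion of the unit sphere, and it is an embedding for $\kappa<1$. The two end points are the cases of main interest. The manifold $N_0$ is the standard $S^4$. The manifold $N_1$ is the Veronese $\RP^4$, the $Q$-tensor description of line fields.

Every smooth map $S^4\to N_\kappa$ has the form $\iota_\kappa\circ\phi$ with $\phi:S^4\to S^4$. The lift $\phi$ is unique, up to sign if $\kappa=1$. The \emph{degree} of an isolated singular point is the degree of the lift on a small sphere around it. A \emph{minimizing cone} is a minimizer $\R^5\to N_\kappa$ of the form
\[
U(x)=\iota_\kappa\big(\phi(x/|x|)\big),\qquad \phi\in C^\infty(S^4,S^4).
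\]
We call $\phi$ its \emph{link}. All tangent maps in dimension five are minimizing cones.

Our first theorem bounds the degree.

\begin{theorem}\label{thm:degree}
Let $0\le\kappa\le1$. The link of every minimizing cone satisfies $|\deg\phi|\le1$. In particular, every singular point of a minimizing biharmonic map from a domain of $\R^5$ to $S^4$ has degree $-1$, $0$ or $1$.
\end{theorem}

The bound is attained by the hedgehog. Our second theorem identifies the cones of nonzero degree. The \emph{density} of a cone $U$ is the mean value over $S^4$ of $|\Delta U|^2+2|\nabla U|^2$. It is the quantity that appears in the monotonicity formula.

\begin{theorem}\label{thm:shape}
Let $\phi$ be the link of a minimizing cone into $N_\kappa$.
\begin{itemize}
\item[(i)] If $\frac{23}{63}<\kappa\le1$ and $\deg\phi\ne0$, then $\phi\in O(5)$.
\item[(ii)] If $\kappa=1$, then the density of the cone is at most $48$, whatever its degree. Equality holds if and only if $\phi\in O(5)$.
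\end{itemize}
\end{theorem}

The theorems have the following consequences for general minimizers.

\begin{corollary}\label{cor:general}
Let $U:\Omega\subset\R^n\to N_\kappa$ be a minimizer.
\begin{itemize}
\item[(i)] Let $n=5$ and $\kappa<1$. If $G\Subset\Omega$ is a smooth domain and $U$ is smooth near $\partial G$, then $G$ contains at least $|\deg(U|_{\partial G})|$ singular points.
\item[(ii)] Let $n=5$ and $\kappa>\frac{23}{63}$. At every singular point of nonzero degree, $U$ has a unique tangent map, and it is $\iota_\kappa(Rx/|x|)$ for some $R\in O(5)$.
\item[(iii)] Let $n\ge6$. Outside a set of Hausdorff dimension at most $n-6$, every singular point has a tangent map that depends on only five variables. The link of any such tangent map satisfies the conclusions of Theorems \ref{thm:degree} and \ref{thm:shape}.
\end{itemize}
\end{corollary}

\begin{corollary}\label{cor:RP}
There is an absolute constant $c_0>0$ with the following property. Let $U:B_\rho\subset\R^5\to N_1=\RP^4$ be a minimizer, with $0<\rho\le\infty$, and let the origin be a singular point of nonzero degree.
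\begin{itemize}
\item[(i)] If $\rho<\infty$, then $U$ is smooth in $B_{c_0\rho}\setminus\{0\}$.
\item[(ii)] If $\rho=\infty$, then $U(x)=\iota_1(Rx/|x|)$ for some $R\in O(5)$.
\end{itemize}
\end{corollary}

No bound on the energy is assumed in Corollary \ref{cor:RP}.

These results do not settle all of Problem \ref{prob}. We do not exclude singular points of degree zero. For $\kappa\le\frac{23}{63}$, which includes the standard sphere, we do not prove that a link of degree $\pm1$ is orthogonal.

\subsection{Strategy of the proof}
We compare the cone $\phi(x/|x|)$ with the maps
\begin{equation}\label{eq:va}
v_a(x)=\frac{|x|^{\mu}\phi(x/|x|)-a}{\big||x|^{\mu}\phi(x/|x|)-a\big|},\qquad a\in S^4,
\end{equation}
and average over $a$. The map $v_a$ splits the singularity at the origin into one singularity at each point of $\phi^{-1}(a)$. If $\phi$ is the identity and $\mu=1$, then $v_a$ is a translate of the hedgehog, so the comparison loses nothing.

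Averaging over a family of competitors is an old idea. It is used in \cite{BCL}, and again in \cite{GGZ}, with conformal or projective dilations of the target. Hardt, Kinderlehrer and Lin \cite{HKL} average over the centre of a radial projection to obtain energy bounds with unspecified constants, and \cite{HW} does the same for the Hessian energy. The point of \eqref{eq:va} is that the average can be computed exactly, without any knowledge of $\phi$.

The second order case shows how this works. Let $\phi:S^2\to S^2$ and $\mu=1$. The averaged change of Dirichlet energy is an affine function of $\int|d\phi|^2$. It is positive for constant maps and vanishes for the identity. Minimality therefore forces $\int|d\phi|^2\le8\pi$, and the degree bound of \cite{BCL} follows.

For the Hessian energy the average also involves the anisotropy of $d\phi$, with an unfavourable sign. Two cancellations overcome this. For $\mu=\frac32$ and $\kappa=0$, the quartic terms combine into the squared norm of $d\phi\wedge d\phi$, which controls the Jacobian. This gives Theorem \ref{thm:degree}. For $\mu=1$ and $\kappa=1$, the anisotropy drops out altogether. Together with conformal invariance and Bochner's formula, this leads to Theorem \ref{thm:shape}.

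Section \ref{sec:prelim} collects preliminaries. Section \ref{sec:comparison} proves the comparison inequality, and Section \ref{sec:proofs} deduces the main results. The integrals needed are evaluated in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Maps into the four-sphere}
For a map $v$ from a Riemannian manifold into $S^4\subset\R^5$, and a local orthonormal frame of the domain, put
\[
h_v=\sum_i\partial_iv\otimes\partial_iv,\qquad e_v=\tr h_v=|dv|^2,\qquad
\tau_v=\Delta v+e_vv,\qquad w_v=e_v^2+2|h_v|^2 .
\]
The tension field $\tau_v$ is orthogonal to $v$, and $h_vv=0$. Hence the four terms in
\[
\Delta(v\otimes v)=\tau_v\otimes v+v\otimes\tau_v-2e_v\,v\otimes v+2h_v
\]
are mutually orthogonal. It follows that
\begin{equation}\label{eq:L}
\LL(v):=|\Delta\iota_\kappa(v)|^2=|\Delta v|^2+\kappa w_v,\qquad |\Delta v|^2=|\tau_v|^2+e_v^2 .
\end{equation}

Now let $\phi:S^4\to S^4$ be smooth. We drop the subscript $\phi$ and write $\langle\cdot\rangle$ for the mean value over $S^4$. Define
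\[
D=\langle e\rangle,\qquad P=\langle|\tau|^2+e^2+2e\rangle,\qquad W=\langle w\rangle .
\]
The quantity $P$ is the Paneitz energy. Both $P$ and $W$ are unchanged when $\phi$ is replaced by $\phi\circ\gamma$, with $\gamma$ a conformal diffeomorphism of $S^4$. The cone over $\phi$ has density $P+\kappa W$. For $\phi\in O(5)$ we have $D=4$ and $P=W=24$.

\begin{lemma}\label{lem:basic}
Every smooth map $\phi:S^4\to S^4$ has the following properties.
\begin{itemize}
\item[(a)] $\langle e^2-|h|^2\rangle\ge12|\deg\phi|$, $\ \langle e^2\rangle\ge16|\deg\phi|$ and $W\ge\frac32\langle e^2\rangle$.
\item[(b)] $W\le3P-12D$.
\item[(c)] $P\ge16D-40$. If $P=24$ and $D=4$, then $\phi\in O(5)$.
\item[(d)] If $\deg\phi\ne0$, then $D(\phi\circ\gamma)\ge4$ for some conformal diffeomorphism $\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\lambda_1,\dots,\lambda_4$ be the singular values of $d\phi$. The inequality of arithmetic and geometric means gives
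\[
e^2-|h|^2=\sum_{i\ne j}\lambda_i^2\lambda_j^2\ge12|\det d\phi|,\qquad e^2\ge16|\det d\phi| .
\]
Moreover $|h|^2\ge e^2/4$ and $\langle\det d\phi\rangle=\deg\phi$.

(b) The integrated Bochner formula reads
\[
0\le\langle|\nabla d\phi|^2\rangle=\langle|\tau|^2-3e+e^2-|h|^2\rangle .
\]
Therefore $W\le\langle3e^2+2|\tau|^2-6e\rangle\le3P-12D$.

(c) The eigenvalues of $-\Delta$ on $S^4$ are $0,4,10,18,\dots$. Since $|\phi|=1$,
\[
0\le\langle(\Delta+4)\phi\cdot(\Delta+10)\phi\rangle=P-16D+40 .
\]
Similarly $\langle|\Delta\phi+4\phi|^2\rangle=P-10D+16$. If $P=24$ and $D=4$, then $\phi$ is the restriction of a linear map. A linear map that preserves the unit sphere is orthogonal.

(d) This is Hersch's balancing argument \cite{He}. For $z\in B^5$, let $\gamma_z$ be the conformal dilation that extends to a hyperbolic translation taking $0$ to $z$. The map $z\mapsto\langle\phi\circ\gamma_z\rangle$ extends continuously to $\overline{B^5}$ with boundary values $\phi$. It therefore has a zero. At that zero, Poincar\'e's inequality gives $D(\phi\circ\gamma_z)\ge4$.
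\end{proof}

\subsection{Compactness and tangent maps}
We use three known facts.

\smallskip
\noindent\textbf{(F1) Compactness} \cite{Sc,Wa,St}. A sequence of minimizers that is bounded in $W^{2,2}_{\loc}$ has a subsequence converging strongly in $W^{2,2}_{\loc}$ to a stationary biharmonic map. The limit is smooth outside a closed $\mathcal H^{n-4}$-null set. By $\varepsilon$-regularity, the convergence is smooth on compact subsets of its regular set.

\smallskip
\noindent\textbf{(F2) Dimension reduction} \cite{Sc}. For $n=5$ the singular set of a minimizer is discrete. For $n\ge6$, suppose that a tangent map has the form $V(x')$, where $x=(x',x'')\in\R^5\times\R^{n-5}$ and $V$ is smooth away from $0$. Then $V$ is a minimizer on $\R^5$; this statement is also recalled in \cite{Ma}. The set of points having no tangent map invariant under an $(n-5)$-dimensional subspace has dimension at most $n-6$; see also \cite{BL}.

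\smallskip
\noindent\textbf{(F3) Monotonicity} \cite{CWY,An}. Let $U$ be stationary biharmonic on a ball in $\R^5$ centred at $0$, and write $\partial_X=x\cdot\nabla$. The function
\[
\Phi_U(r)=\frac1r\int_{B_r}|\Delta U|^2+\frac1{r^2}\int_{\partial B_r}\Big(\partial_X|\nabla U|^2+4|\nabla U|^2-\frac4{r^2}|\partial_XU|^2\Big)
\]
satisfies, for almost all $\rho<r$,
\[
\Phi_U(r)-\Phi_U(\rho)=4\int_{B_r\setminus B_\rho}\Big(\frac{|\nabla\partial_XU|^2}{|x|^3}+\frac{3|\partial_XU|^2}{|x|^5}\Big).
\]

Let $\Theta_U(r)$ be the mean value of $\Phi_U/|S^4|$ over $(r/2,r)$. It is nondecreasing in $r$ and continuous under strong $W^{2,2}_{\loc}$ convergence. It is constant only if $U$ is homogeneous of degree zero. For a cone it equals the density.

The next lemma is the projection argument of \cite{HKL,HW}, applied to the targets $N_\kappa$.

\begin{lemma}\label{lem:universal}
There is an absolute constant $C$ such that every minimizer $U:B_2\subset\R^5\to N_\kappa$ satisfies $\|U\|_{W^{2,2}(B_{1/4})}\le C$.
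\end{lemma}

\begin{proof}
The regular set of $U$ is simply connected by (F2). Hence $U=\iota_\kappa(u)$ with $u\in W^{2,2}_{\loc}(B_2,S^4)$. For every map $v$ into $S^4$, \eqref{eq:L} gives
\[
|\nabla v|^4\le|\Delta v|^2\le\LL(v)\le4|\Delta v|^2 .
\]
Fix $\frac12\le\rho<t\le1$. Let $\eta$ be a standard cutoff that equals $1$ on $B_\rho$ and is supported in $B_t$. Put $f=(1-\eta)u$.

For $|a|<\frac12$, let $\pi_a(z)=(z-a)/|z-a|$. The restrictions $\pi_a|_{S^4}$ are diffeomorphisms with uniform bounds. The map $v=(\pi_a|_{S^4})^{-1}\circ\pi_a\circ f$ is constant on $B_\rho$, equals $u$ outside $B_t$, and satisfies
\[
|\Delta v|\le C\,\frac{|\Delta f|+|\nabla f|^2}{|f-a|^2}\le C\,\frac{|\Delta u|+(t-\rho)^{-2}}{|f-a|^2}.
\]
The function $a\mapsto|z-a|^{-4}$ is integrable over the ball $\{|a|<\frac12\}\subset\R^5$, uniformly in $z$. Thus $v\in W^{2,2}_{\loc}$ for almost every $a$, and averaging the minimality inequality gives
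\[
\int_{B_\rho}\LL(u)\le C\int_{B_t\setminus B_\rho}\LL(u)+C(t-\rho)^{-4}.
\]
Hole filling and the standard iteration lemma yield $\int_{B_{1/2}}|\Delta U|^2\le C$. Since $U$ is bounded, the interior $L^2$ estimate for $\Delta$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:cone}
Let $U_j$ be minimizers into $N_\kappa$, defined on balls that exhaust $\R^5$. Suppose that $\Theta_{U_j}(r)\to\Theta$ for every $r>0$. Then a subsequence converges, smoothly on compact subsets of $\R^5\setminus\{0\}$, to a minimizing cone of density $\Theta$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:universal} and (F1), a subsequence converges strongly to a stationary map $U$ with $\Theta_U\equiv\Theta$. So $U$ is homogeneous of degree zero. Its singular set is an $\mathcal H^1$-null cone, and hence is contained in $\{0\}$. By (F1) the convergence is smooth away from $0$.

Let $V$ be a competitor with $V=U$ outside $B_R$. Let $\pi$ be the nearest point projection onto $N_\kappa$, and let $\eta$ be a smooth function with $\eta=0$ on $B_{2R}$ and $\eta=1$ outside $B_{3R}$. For large $j$, the map $\pi(V+\eta(U_j-U))$ is a competitor for $U_j$. Letting $j\to\infty$ gives $\int_{B_R}|\Delta U|^2\le\int_{B_R}|\Delta V|^2$.
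\end{proof}

In particular, every tangent map at a singular point in dimension five is a minimizing cone, and its link has the degree of that point.

\section{The averaged comparison inequality}\label{sec:comparison}

This section proves the following inequality.

\begin{proposition}\label{prop:main}
Let $\phi$ be the link of a minimizing cone into $N_\kappa$. Let $0<s<2$ and $\mu=1/s$. Then
\begin{equation}\label{eq:main}
\begin{aligned}
(6\mu-1)P\le{}&\frac{(s+2)(10-3s)}8\,W+\Big(8\mu^2-\mu-\frac12\Big)D+8\mu^4+23\mu^2\\
&+\kappa\left[\frac{(4-s^2)(5s-12)}{8s}\,W+\frac{3(s+2)(4-s)}{2s^2}\,D+\frac{3(4-s^2)}{s^4}\right].
\end{aligned}
\end{equation}
\end{proposition}

We shall use two cases. For $s=\frac23$ the inequality reads
\begin{equation}\label{eq:s23}
8P\le\frac83W+16D+\frac{369}4-\kappa\Big(\frac{52}9W-30D-54\Big).
\end{equation}
For $s=1$ it reads
\begin{equation}\label{eq:s1}
5P\le\frac{21}8(1-\kappa)W+\frac{13+27\kappa}2D+31+9\kappa .
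\end{equation}
As expected, \eqref{eq:s1} is an equality for $\phi\in O(5)$ and every $\kappa$.

Throughout the proof we write
\[
u(x)=\phi(x/|x|),\qquad r=|x|^\mu,\qquad F=ru,\qquad v_a=\frac{F-a}{|F-a|}.
\]
The symbol $da$ denotes the invariant probability measure on $S^4$.

\subsection{Step 1: the competitors are admissible}
We claim that
\begin{equation}\label{eq:min}
\liminf_{R\to\infty}\int_{B_R}\int_{S^4}\big(\LL(v_a)-\LL(u)\big)\,da\,dx\ge0 .
\end{equation}
Let $\eta$ be a smooth function with $0\le\eta\le1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For large $R$ put
\[
v_{a,R}=\frac{F-\eta(|x|/R)\,a}{|F-\eta(|x|/R)\,a|}.
\]
This map equals $v_a$ in $B_R$ and equals $u$ outside $B_{2R}$.

By Sard's theorem, almost every $a$ is a regular value of $\phi$. For such $a$, the map $v_{a,R}$ is smooth except at the origin and at the finitely many points of $\phi^{-1}(a)\subset\partial B_1$. Near each point of $\phi^{-1}(a)$, the map $F$ is a local diffeomorphism. Hence, near every exceptional point $x_0$, including the origin,
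\[
|\nabla^jv_{a,R}|\le C|x-x_0|^{-j},\qquad j=1,2 .
\]
Thus $\iota_\kappa(v_{a,R})\in W^{2,2}_{\loc}(\R^5)$, and minimality gives $\int_{B_{2R}}(\LL(v_{a,R})-\LL(u))\ge0$.

On $B_{2R}\setminus B_R$ we have $v_{a,R}=(u-b)/|u-b|$, where $b=\eta(|x|/R)|x|^{-\mu}a$. Here $|x|^j|\nabla^jb|\le CR^{-\mu}$ for $j\le2$. By Taylor's formula, $|x|^4(\LL(v_{a,R})-\LL(u))$ is the sum of a term linear in $a$ and a remainder of size $O(R^{-2\mu})$. The linear term has mean zero. After averaging in $a$, the annulus therefore contributes $O(R^{1-2\mu})$. This tends to zero because $\mu>\frac12$, and \eqref{eq:min} follows.

\subsection{Step 2: averaging over the direction of $a$}
Fix $x\ne0$ and put $y=u(x)$. Evaluate $e,h,\tau,w$ at $x/|x|$. Write
\[
a=\cos\alpha\;y-\sin\alpha\;\nu,\qquad 0<\alpha<\pi,\quad \nu\perp y,\quad|\nu|=1 .
\]
Under $da$, the angle $\alpha$ has density $\frac34\sin^3\alpha$. The vector $\nu$ is independent of $\alpha$ and uniformly distributed on the unit sphere of $y^\perp\cong\R^4$. Let $\E$ denote the average over $\nu$.

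Define $\varrho>0$ and $\psi\in(0,\pi)$ by
\begin{equation}\label{eq:polar}
r-\cos\alpha=\varrho\cos\psi,\qquad\sin\alpha=\varrho\sin\psi,
\end{equation}
and set
\[
k=r/\varrho,\qquad c=\cos\psi,\qquad p=\sin^2\psi .
\]
These quantities depend only on $(r,\alpha)$. Writing $v=v_a$, we have $F-a=\varrho v$ and $v=cy+\sqrt p\,\nu$.

In polar coordinates on $\R^5$,
\[
|x|^2\Delta F=rY,\qquad|x|^2\sum_i\partial_iF\otimes\partial_iF=r^2H,
\]
where
\[
Y=my+\tau,\qquad m=\mu^2+3\mu-e,\qquad H=\mu^2\,y\otimes y+h .
\]
Let $\Pi=I-v\otimes v$. Differentiating $F-a=\varrho v$ gives
\[
\partial_i\varrho=v\cdot\partial_iF,\qquad \varrho\,\partial_iv=\Pi\,\partial_iF,\qquad
\Pi\Delta F=\varrho\,\tau_v+2\sum_i\partial_i\varrho\,\partial_iv .
\]
Consequently
\begin{equation}\label{eq:tauv}
|x|^2\tau_v=k\,\Pi Y-2k^2\,\Pi Hv,\qquad|x|^2h_v=k^2\,\Pi H\Pi .
\end{equation}

Since $\tau\perp y$ and $hy=0$, we have
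\[
Y\cdot v=mc+\sqrt p\;\tau\cdot\nu,\qquad Hv=\mu^2c\,y+\sqrt p\;h\nu,\qquad
v\cdot Hv=\mu^2-p\,(\mu^2-\nu\cdot h\nu).
\]
Odd moments of $\nu$ vanish. The even moments that we need are
\[
\E(\tau\cdot\nu)^2=\frac{|\tau|^2}4,\qquad\E\,\nu\cdot h\nu=\frac e4,\qquad
\E|h\nu|^2=\frac{|h|^2}4,\qquad\E(\nu\cdot h\nu)^2=\frac w{24}.
\]
Put
\[
\zeta=\E(\mu^2-\nu\cdot h\nu)^2=\mu^4-\tfrac12\mu^2e+\tfrac1{24}w .
\]
Using $\tr\Pi H\Pi=\mu^2+e-v\cdot Hv$ and $|\Pi H\Pi|^2=|H|^2-2|Hv|^2+(v\cdot Hv)^2$, we find
\begin{align*}
\E|\Pi Y|^2&=|\tau|^2+p\big(m^2-\tfrac14|\tau|^2\big),\\
\E\,\Pi Y\cdot Hv&=cp\,m\big(\mu^2-\tfrac14e\big),\\
\E|\Pi Hv|^2&=p\big(\mu^4-\tfrac12\mu^2e+\tfrac14|h|^2\big)-p^2\zeta,\\
\E(\tr\Pi H\Pi)^2&=e^2+p\big(2\mu^2e-\tfrac12e^2\big)+p^2\zeta,\\
\E|\Pi H\Pi|^2&=|h|^2+\tfrac12p\big(\mu^2e-|h|^2\big)+p^2\zeta .
\end{align*}
Also $|x|^4|\Delta u|^2=|\tau|^2+e^2$ and $|x|^4w_u=w$. Substituting into \eqref{eq:tauv} gives
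\begin{equation}\label{eq:diff1}
\begin{aligned}
|x|^4\big(\E|\Delta v|^2-|\Delta u|^2\big)={}&(k^2-1)|\tau|^2+k^2p\big(m^2-\tfrac14|\tau|^2\big)-k^3cp\,m(4\mu^2-e)\\
&+(k^4-1)e^2+k^4p\big(4\mu^4+|h|^2-\tfrac12e^2\big)-3k^4p^2\zeta
\end{aligned}
\end{equation}
and
\begin{equation}\label{eq:diff2}
|x|^4\big(\E\,w_v-w_u\big)=(k^4-1)w+k^4p\big(3\mu^2e-\tfrac12w\big)+3k^4p^2\zeta .
\end{equation}

\subsection{Step 3: integration in $r$ and $\alpha$}
We have $|x|^{-4}dx=s\,r^{s-1}dr\,d\omega$, where $d\omega$ is surface measure on $S^4$. We must therefore apply to \eqref{eq:diff1} and \eqref{eq:diff2} the functional
\begin{equation}\label{eq:M}
\M(f)=\frac1{Z_s}\lim_{R\to\infty}\int_0^R\!\!\int_0^\pi f(r,\alpha)\,r^{s-1}\sin^3\alpha\;d\alpha\,dr .
\end{equation}
Here $Z_s>0$ is a normalizing constant. Put
\[
A=(s+2)(3-s),\qquad B=4-s^2 .
\]
Lemma \ref{lem:integrals} shows that the limits exist and that, for a suitable choice of $Z_s$,
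\begin{equation}\label{eq:table}
\begin{aligned}
\M(k^2-1)&=2-6\mu,&\qquad\M(k^2p)&=4,&\qquad\M(k^3cp)&=s+2,\\
\M(k^4-1)&=A(1-\mu),&\M(k^4p)&=A,&\M(k^4p^2)&=B .
\end{aligned}
\end{equation}
The right side of \eqref{eq:diff1} is thus sent to
\[
(1-6\mu)|\tau|^2+4m^2-(s+2)m(4\mu^2-e)+A(1-\mu)e^2+A\big(4\mu^4+|h|^2-\tfrac12e^2\big)-3B\zeta .
\]
Insert the definitions of $m$ and $\zeta$, and use $s\mu=1$. The coefficients are as follows.
\[
\begin{array}{c|l}
\text{term}&\text{coefficient}\\\hline
|\tau|^2&1-6\mu\\
|h|^2&A-\frac14B=\frac14(s+2)(10-3s)\\
e^2&2-s+A(\frac12-\mu)-\frac18B=1-6\mu+\frac18(s+2)(10-3s)\\
e&-8(\mu^2+3\mu)+(s+2)(5\mu^2+3\mu)+\frac32B\mu^2=8\mu^2-13\mu+\frac32\\
1&4(\mu^2+3\mu)^2-4(s+2)\mu^2(\mu^2+3\mu)+(4A-3B)\mu^4=8\mu^4+23\mu^2
\end{array}
\]
The result is therefore
\begin{equation}\label{eq:M1}
(1-6\mu)\big(|\tau|^2+e^2+2e\big)+\frac{(s+2)(10-3s)}8\,w+\Big(8\mu^2-\mu-\frac12\Big)e+8\mu^4+23\mu^2 .
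\end{equation}
In the same way, the right side of \eqref{eq:diff2} is sent to
\begin{equation}\label{eq:M2}
\Big(A\big(\tfrac12-\mu\big)+\tfrac18B\Big)w+3\mu^2\big(A-\tfrac12B\big)e+3B\mu^4 .
\end{equation}
The mean value of \eqref{eq:M2} over $S^4$ is the square bracket in \eqref{eq:main}.

By \eqref{eq:L} and \eqref{eq:min}, the mean of \eqref{eq:M1} plus $\kappa$ times the mean of \eqref{eq:M2} is nonnegative. This is \eqref{eq:main}, and Proposition \ref{prop:main} is proved.\qed

\section{Degree and shape of minimizing cones}\label{sec:proofs}

\subsection{The degree}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
By the definitions of $P$ and $W$,
\[
8P-\frac83W-16D=8\langle|\tau|^2\rangle+\frac{16}3\langle e^2-|h|^2\rangle .
\]
Lemma \ref{lem:basic}(a) and \eqref{eq:s23} therefore give
\begin{equation}\label{eq:degree}
64\,|\deg\phi|\le\frac{369}4-\kappa\Big(\frac{52}9W-30D-54\Big).
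\end{equation}
For the standard sphere, $\kappa=0$, this already gives $|\deg\phi|\le\frac{369}{256}<2$.

For general $\kappa$, suppose that $|\deg\phi|\ge2$ and put $Q=\langle e^2\rangle$. By Lemma \ref{lem:basic}(a), we have $Q\ge32$ and $W\ge\frac32Q$. Moreover $D\le\sqrt Q\le Q/5$. Hence
\[
\frac{52}9W-30D-54\ge\frac83Q-54>0 .
\]
Now \eqref{eq:degree} gives $128\le\frac{369}4$, which is false. The statement about singular points follows from Lemma \ref{lem:cone}.
\end{proof}

\subsection{The shape}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
(i) Put $\varepsilon=1-\kappa$, so that $0\le\varepsilon<\frac{40}{63}$. Let $\gamma$ be given by Lemma \ref{lem:basic}(d), and set
\[
D^*=\max\{D(\phi),D(\phi\circ\gamma)\}=4+\delta,\qquad P=24+X .
\]
Then $\delta\ge0$. Since $P$ and $W$ are conformally invariant, Lemma \ref{lem:basic}(b) and (c) apply with $D^*$ in place of $D$. They give
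\begin{equation}\label{eq:WX}
W\le24+3X-12\delta,\qquad X\ge16\delta .
\end{equation}
The coefficient of $D$ in \eqref{eq:s1} is positive, so \eqref{eq:s1} also holds with $D^*$. In terms of $X$ and $\delta$ it becomes
\[
5X\le\frac{21}8\varepsilon\,(W-24)+\Big(20-\frac{27}2\varepsilon\Big)\delta
\le\frac{63}8\varepsilon X+(20-45\varepsilon)\delta .
\]
Equivalently,
\[
\Big(5-\frac{63}8\varepsilon\Big)(X-16\delta)+(60-81\varepsilon)\,\delta\le0 .
\]
Both coefficients are positive when $\varepsilon<\frac{40}{63}$. Also $X-16\delta\ge0$ and $\delta\ge0$. Hence $X=\delta=0$.

We now know that $P=24$ and $D(\phi)\le4$, and \eqref{eq:WX} gives $W\le24$. Apply \eqref{eq:s1} once more, this time with $D=D(\phi)$. It gives $D(\phi)\ge4$. Lemma \ref{lem:basic}(c) shows that $\phi\in O(5)$.

(ii) For $\kappa=1$, inequality \eqref{eq:s1} is simply
\[
P\le4D+8 .
\]
Since $P\ge D^2+2D$, we obtain $(D-4)(D+2)\le0$, that is, $D\le4$. By Lemma \ref{lem:basic}(b), the density satisfies
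\[
P+W\le4P-12D\le4D+32\le48 .
\]
Equality forces $D=4$ and $P=24$, and so $\phi\in O(5)$. Conversely, every $\phi\in O(5)$ has $P+W=48$.
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:general}]
(i) The degree on $\partial G$ is the sum of the degrees of the finitely many singular points in $G$. Each of these has absolute value at most one, by Theorem \ref{thm:degree}.

(ii) By Lemma \ref{lem:cone} and Theorem \ref{thm:shape}(i), every tangent map has the stated form. Chen and Yin \cite{CY} proved that, for a minimizer into a compact analytic submanifold, a tangent map which is smooth away from the origin is the only tangent map. Their theorem applies because $N_\kappa$ is analytic.

(iii) Let $V(x')$ be a tangent map that depends on five variables. By (F1) its singular set is $\mathcal H^{n-4}$-null. Since $V$ is homogeneous, it is smooth away from $0$. All the assertions now follow from (F2).
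\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:RP}]
By Lemma \ref{lem:cone} and Theorem \ref{thm:shape}(i), a singular point of nonzero degree at the origin has $\Theta_U(0+)=48$.

We prove (ii) first. By Lemma \ref{lem:universal}, the limit $\Theta_U(\infty)$ is finite. Apply Lemma \ref{lem:cone} to the maps $U(j\,\cdot)$. It produces a minimizing cone of density $\Theta_U(\infty)$, so $\Theta_U(\infty)\le48$ by Theorem \ref{thm:shape}(ii). Thus $\Theta_U$ is constant and $U$ is a minimizing cone. Theorem \ref{thm:shape}(i) completes the proof of (ii).

Suppose that (i) fails. After scaling, there are minimizers $U_j$ on $B_1$, each with a singular point of nonzero degree at $0$, and further singular points $x_j\ne0$ with $x_j\to0$. By Lemma \ref{lem:universal} and (F1), we may assume that $U_j\to U$ strongly in $W^{2,2}_{\loc}(B_1)$. Put $\Theta=\Theta_U(0+)$.

Choose $\rho_j\to0$ so slowly that $\rho_j/|x_j|\to\infty$ and $\Theta_{U_j}(t\rho_j)\to\Theta$ for every $t>0$. Applying Lemma \ref{lem:cone} to $U_j(\rho_j\,\cdot)$ and using Theorem \ref{thm:shape}(ii), we get $\Theta\le48$. For every $t>0$ and all large $j$, monotonicity gives
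\[
48\le\Theta_{U_j}(t|x_j|)\le\Theta_{U_j}(\rho_j),
\]
and the right side tends to $\Theta\le48$. Hence Lemma \ref{lem:cone} also applies to the maps $U_j(|x_j|\,\cdot)$. A subsequence of them converges smoothly near the unit sphere. This is impossible, since each of them is singular at $x_j/|x_j|$.
\end{proof}

\appendix
\section{Six integrals}

\begin{lemma}\label{lem:integrals}
Let $0<s<2$, and define $k,c,p$ as in \eqref{eq:polar}. For the six functions in \eqref{eq:table}, the limit in \eqref{eq:M} exists. There is a constant $Z_s>0$ for which it takes the values stated there.
\end{lemma}

\begin{proof}
For finite $R$ the integrals converge absolutely. Indeed, $k^4\le R^4\varrho^{-4}$, and $\varrho^{-4}\sin^3\alpha$ is integrable near $(r,\alpha)=(1,0)$.

Put $\chi=\alpha+\psi$ and $S=\sin^2\chi$. By \eqref{eq:polar},
\[
r=\frac{\sin\chi}{\sin\psi},\qquad k=\frac{\sin\chi}{\sin\alpha},\qquad
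dr\,d\alpha=\frac{\sin\alpha}{\sin^2\psi}\,d\chi\,d\psi .
\]
The strip $\{r>0,\ 0<\alpha<\pi\}$ corresponds to the triangle $\{0<\psi<\chi<\pi\}$. The integral in \eqref{eq:M} is therefore
\[
\iint\frac{f\sin^4\alpha}{p}\,\sin^{s-1}\chi\;\sin^{1-s}\psi\;d\chi\,d\psi,
\]
taken over the part of this triangle where $\sin\chi<R\sin\psi$.

For each of the six functions, $f\sin^4\alpha$ is a trigonometric polynomial in $(\chi,\psi)$, where $\alpha=\chi-\psi$. It is invariant under $(\chi,\psi)\mapsto(\pi-\chi,\pi-\psi)$. We may therefore integrate over the square $(0,\pi)^2$ and divide by two. On the square, the weight and the condition $\sin\chi<R\sin\psi$ are invariant under $\chi\mapsto\pi-\chi$. So terms odd in $\cos\chi$ may be dropped. Since $\sin\alpha=\sin\chi\cos\psi-\cos\chi\sin\psi$, this amounts to the replacements
\begin{align*}
\sin\alpha\cos\psi&\ \to\ (1-p)\sin\chi,\\
\sin^2\alpha&\ \to\ S(1-p)+(1-S)p,\\
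\sin^4\alpha&\ \to\ S^2(1-p)^2+6S(1-S)p(1-p)+(1-S)^2p^2 .
\end{align*}
After them, $f\sin^4\alpha/p$ is the polynomial in the second column below.
\[
\begin{array}{l|l|l}
f&\text{polynomial}&\M(f)\\\hline
k^2p&S^2(1-p)+S(1-S)p&4\\
k^3cp&S^2(1-p)&s+2\\
k^4p&S^2&(s+2)(3-s)\\
k^4p^2&S^2p&(s+2)(2-s)\\
k^2-1&S^2(1-p)+S(1-S)(6p-5)-(1-S)^2p&2-6/s\\
k^4-1&S^2(2-p)-6S(1-S)(1-p)-(1-S)^2p&5+2s-s^2-6/s
\end{array}
\]
The weight is integrable on the square because $0<s<2$. We may thus let $R\to\infty$, and the integrals factor into Beta integrals.

Against $\sin^{s-1}\chi\,d\chi$, the integrals of $S^2$, $S(1-S)$ and $(1-S)^2$ are in the ratio
\[
(s+2):1:\frac3s .
\]
Against $\sin^{1-s}\psi\,d\psi$, the integrals of $p$ and $1-p$ are in the ratio $(2-s):1$. Choose $Z_s$ so that the polynomial $S(1-S)(1-p)$ has value $1$. These ratios then give the third column. Finally, $5+2s-s^2-6/s=(s+2)(3-s)(1-1/s)$, which completes \eqref{eq:table}.
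\end{proof}

\end{document}
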